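\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}

\newcommand\bd{{\boldsymbol d}}
\newcommand\be{{\boldsymbol e}}
\newcommand\bi{{\boldsymbol i}}
\newcommand\cV{\mathcal V}
\newcommand\Gm{\mathbb G_{\mathrm m}}
\newcommand\cotan{\mathrm T^*}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Rep{Rep}

\title{Picard ranks of quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a fine moduli space of representations of an acyclic quiver has Picard rank at most $5n-6$ if its dimension is $n\geq3$. This value is attained for every $n$, and for $n\geq4$ only by toric varieties. For Fano quiver moduli the bound improves to $4n-3$, so they satisfy the bound $9n/2$ which is conjectured for all Fano manifolds. The dimension vector need not lie in the fundamental domain. We remove this customary assumption by embedding the cotangent bundle in a Nakajima quiver variety, where one can reflect at every vertex.
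\end{abstract}

\tableofcontents

\section{Introduction}
We determine how large the Picard rank of a fine quiver moduli space of a given dimension can be, and we prove a stronger bound in the Fano case.

The starting point is the work of Belmans and Reineke. In \cite{BRseries} they construct series of Fano quiver moduli of Picard rank up to five, and in \cite{BRfour} they find Fano fourfolds of Picard rank up to seven. Fano varieties of large Picard rank which are not products are scarce, so one wants to know the limits of this source of examples. A closely related question was asked by Domokos \cite{Do}: how large a quiver is needed to realize the moduli spaces of a given dimension $n$?

For thin dimension vectors, where the moduli spaces are toric, Domokos and Jo\'o \cite{DJ} show that $5(n-1)$ vertices suffice when $n\geq2$. For dimension vectors in the fundamental domain, Domokos \cite{Do} obtains a bound which is cubic in $n$. The fundamental domain is also a hypothesis in the classification of \cite{BRfour}, and in Reineke's verification of the Mukai conjecture \cite{Re}. The reason is that reflection functors identify quiver moduli only at sinks and sources. Such reflections do not suffice to reach the fundamental domain, even when combined with the other reductions of \cite{Do}.

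\paragraph{Setup}
We work over $\mathbb C$. By a \emph{fine quiver moduli space} we mean a nonempty moduli space $M=\mathrm M^\Theta(Q,\bd)$ of $\Theta$-stable representations, where $Q$ is acyclic and $\bd$ is $\Theta$-coprime. It is a smooth projective variety. We write $n$ for its dimension and $\rho$ for its Picard rank. As $n=1$ only gives $\mathbb P^1$, we assume throughout that $n\geq2$.

\paragraph{The cotangent bundle}
Our first result attaches a dimension vector in the fundamental domain to every $M$.

\begin{alphatheorem}\label{thm:A}
Let $M$ be a fine quiver moduli space. There are a quiver with exactly $\rho+1$ vertices, a sincere dimension vector in its fundamental domain, and a smooth Nakajima quiver variety $N$ for these data, such that $\cotan M$ is an open subset of $N$ whose complement has codimension at least two. Moreover, the tangent bundle of $M$ is big.
\end{alphatheorem}

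That $\cotan M$ is open in some Nakajima quiver variety is well known. What we will use is the control over the number of vertices and over the complement.

\paragraph{The Picard rank}
The codimension statement restricts the shape of the quiver, and leads to the main result.

\begin{alphatheorem}\label{thm:B}
Let $M$ be a fine quiver moduli space of dimension $n\geq3$. Then
\[ \rho\leq 5n-6, \]
and $M$ can be realized on an acyclic quiver with at most $5(n-1)$ vertices. For every $n\geq3$ the bound is attained by a weak Fano variety. If $n\geq4$ and $\rho=5n-6$, then $M$ is a toric quiver moduli space for a subdivided trivalent graph.
\end{alphatheorem}

\paragraph{The Fano case}
The Picard rank of an $n$-dimensional Fano manifold is conjectured to be at most $9n/2$, the value for products of del Pezzo surfaces of degree one; see \cite{De,Ca}. By Theorem \ref{thm:B}, weak Fano quiver moduli exceed this value once $n\geq13$. Fano quiver moduli do not.

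\begin{alphatheorem}\label{thm:C}
If a fine quiver moduli space is Fano, then $\rho\leq4n-3$.
\end{alphatheorem}

This is an equality for the quintic del Pezzo surface. We do not determine the optimal bound for Fano quiver moduli of higher dimension. The largest ratio $\rho/n$ known to us is $5/2$, for powers of that surface.

\section{Recollections on quiver moduli spaces}
We follow the conventions of \cite[\S2]{BRseries}. Thus $\langle-,-\rangle$ is the Euler form and $(-,-)$ is its symmetrization. We put $p(\bd)=1-\langle\bd,\bd\rangle$. A representation of dimension vector $\bd$ is $\Theta$-stable if $\Theta(\bd)=0$ and $\Theta$ is negative on all proper nonzero subrepresentations. The vector $\bd$ is $\Theta$-coprime if $\Theta(\be)\neq0$ for $0<\be<\bd$. The \emph{fundamental domain} consists of the $\bd\neq0$ with connected support and $(\bd,\bi)\leq0$ for all $i\in Q_0$.

An \emph{edge} is an arrow with its orientation forgotten, and a \emph{bridge} is an edge which lies on no cycle of edges. A sum over $j\sim i$ runs over the edges at $i$, with $j$ the other endpoint. A vertex $i$ is \emph{thin} if $d_i=1$.

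\subsection{Amply stable presentations}
A fine quiver moduli space has dimension $n=p(\bd)$. It is rational \cite{Sc2}, so $\mathrm b_1(M)=0$ and $\mathrm b_2(M)=\rho$. The vector $\bd$ is \emph{amply stable} if the unstable locus in $\Rep(Q,\bd)$ has codimension at least two. If $\bd$ is sincere and amply stable, then $\rho=|Q_0|-1$, and the Picard group is generated by the determinants of the universal bundles \cite[Proposition 3.1]{FRS}.

We use three results of Derksen and Weyman.
\begin{itemize}
\item The semi-invariants on $\Rep(Q,\bd)$ are spanned by Schofield's determinants $c^V$, where $\langle\dim V,\bd\rangle=0$ \cite{DW1}. Here $c^V(E)\neq0$ if and only if $\Hom(V,E)=0$, and $c^V$ is multiplicative, up to scalars, in exact sequences of such $V$.
\item The semi-invariants of weight $\langle\be,-\rangle$ on $\Rep(Q,\bd)$, and those of weight $-\langle-,\bd\rangle$ on $\Rep(Q,\be)$, form spaces of the same dimension $\be\circ\bd$ \cite{DW1}.
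\item If $\be\circ\bd=1$, then $\be\circ m\bd=1$ for all $m\geq1$. This is the generalized Fulton conjecture proved in \cite{DW2}.
\end{itemize}

\begin{lemma}\label{lem:ample}
In a presentation $M=\mathrm M^\Theta(Q,\bd)$ with $|Q_0|$ minimal, the vector $\bd$ is sincere and amply stable. In particular $|Q_0|=\rho+1$.
\end{lemma}

\begin{proof}
Sincerity is clear. Suppose that an irreducible polynomial $f$ defines a divisorial component of the unstable locus. Then $f$ is a semi-invariant. Its weight space is one-dimensional, because dividing by $f$ gives regular functions on the projective variety $M$. So $f=c^V$ for some $V$, up to a scalar.

This $V$ is semistable for $-\langle-,\bd\rangle$, as it has no nonzero map to a stable $E$. By multiplicativity and the irreducibility of $f$, we may replace $V$ by one of its stable factors. Put $\be=\dim V$. Then $\be\circ m\bd=1$ for all $m$, so the moduli space containing $V$ is a point. Hence $V$ is exceptional.

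By \cite{Sc1}, the category $V^\perp=\{E\mid\Hom(V,E)=\Ext^1(V,E)=0\}$ is the image of an exact fully faithful functor $F$ from the representations of an acyclic quiver $Q'$ with $|Q_0|-1$ vertices. The functor $F$ is injective on Grothendieck groups, and it is a tensor functor, so it can be applied to families. All points of $M$ lie in $V^\perp$, and they correspond to a single dimension vector $\bd'$. This vector is coprime for $\Theta'=\Theta\circ F$.

If $F(E')$ is $\Theta$-stable, then $E'$ is $\Theta'$-stable. So $F$ induces a bijective morphism onto $M$ from an open subset of $\mathrm M^{\Theta'}(Q',\bd')$, which is an isomorphism by Zariski's main theorem. This open subset is then complete, so it is all of $\mathrm M^{\Theta'}(Q',\bd')$. This contradicts minimality.
\end{proof}

\subsection{Nakajima quiver varieties}\label{sec:nakajima}
Let $\Pi$ be the preprojective algebra of $Q$, and let $S_i$ be its simple module at $i$. A $\Pi$-module has two maps $x_a,y_a$ for every arrow $a$, with $y_a$ in the reverse direction. It is \emph{nilpotent} if all its composition factors are of the form $S_i$.

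Let $\bd$ be $\Theta$-coprime. The moduli space $N=\mathrm N^\Theta(Q,\bd)$ of stable $\Pi$-modules is smooth of dimension $2p(\bd)$, with a symplectic form $\omega$. It has a projective morphism to the affine variety $N_0$ of semisimple $\Pi$-modules. Since $\bd$ is indivisible there are universal bundles $\cV_i$. We normalize them so that $\sum a_i\mathrm c_1(\cV_i)=0$ for some integers $a_i$ with $\sum a_id_i=1$.

It is convenient to allow real $\Theta$. Call $\Theta$ \emph{generic} if its kernel in $\mathbb ZQ_0$ is $\mathbb Z\bd$. We can make $\Theta$ generic without changing which modules are stable, and genericity is preserved by the Weyl group.

\paragraph{Reflections}
For $\Theta$ generic, $p(\bd)\geq1$, and any vertex $i$, there is an isomorphism
\begin{equation}\label{eq:reflection}
\mathrm N^\Theta(Q,\bd)\cong\mathrm N^{s_i\Theta}(Q,s_i\bd).
\end{equation}
This goes back to Lusztig, Maffei and Nakajima; see \cite{SY} for the unframed version. If $\Theta(\bi)>0$, then $V_i\to\bigoplus_{j\sim i}V_j$ is injective for every stable $V$, and the isomorphism replaces $V_i$ by the cokernel. The case $\Theta(\bi)<0$ is inverse to this. The new module maps to $V$ with kernel and cokernel supported at $i$, so \eqref{eq:reflection} preserves nilpotency.

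\paragraph{Semisimple modules}
The following summarizes results of Crawley-Boevey; see \cite[Theorems 1.2, 1.3 and 8.1]{CB1}, \cite[Theorem 1.1]{CB2} and \cite[\S6]{CB3}.

\begin{theorem}\label{thm:CB}
The dimension vectors of simple $\Pi$-modules form the set $\Sigma$ of positive roots $\beta$ such that $p(\beta)>\sum p(\beta_a)$ for every decomposition of $\beta$ into two or more positive roots $\beta_a$.
\begin{enumerate}
\item The semisimple modules whose distinct simple summands have dimension vectors $\beta_1,\dots,\beta_m$, with fixed multiplicities, form a stratum of $N_0$ of dimension $2\sum p(\beta_a)$. Over it, the fibers of $N\to N_0$ have dimension at most $p(\bd)-\sum p(\beta_a)$.
\item There is a \emph{canonical} decomposition of $\bd$ into elements of $\Sigma$, of which every other such decomposition is a refinement.
\item Let $\bd$ be sincere, indivisible and in the fundamental domain. Then $\bd\in\Sigma$, unless some bridge joins two thin vertices or $Q$ has a tail.
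\end{enumerate}
\end{theorem}

Here a \emph{tail} is a full subquiver of extended Dynkin type on which $\bd$ is $m\geq2$ times the null root, and which is joined to the rest of $Q$ by a single edge, from an extending vertex to a thin vertex.

\paragraph{Cohomology}
McGerty and Nevins \cite{MN} prove that the cohomology of a smooth framed quiver variety is generated by the Chern classes of the universal bundles. We need the following consequence in the unframed case.

\begin{lemma}\label{lem:kirwan}
If $N$ is nonempty, then it is connected, and $\HH^2(N,\mathbb Q)$ consists of the classes $\sum\chi_i\mathrm c_1(\cV_i)$ with $\sum\chi_id_i=0$.
\end{lemma}

\begin{proof}
Choose $i$ with $m=d_i>0$. Frame $Q$ by one arrow to $i$, with the framing stability of \cite[\S2.2]{BRseries}, and let $\widehat N$ be the resulting quiver variety. Its points have additional maps $u\colon\mathbb C\to V_i$ and $v\colon V_i\to\mathbb C$ with $vu=0$.

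On the closed subset $P=\{v=0\}$, stability says that $V$ is a stable $\Pi$-module and that $u\neq0$. So $\pi\colon P\to N$ is the bundle of lines in $\cV_i$. The moment map is a submersion at stable modules. Hence the normal directions to $\iota\colon P\hookrightarrow\widehat N$ are given by $v$, and the normal bundle restricts to the cotangent bundle on each fiber $\mathbb P^{m-1}$. For $c\in\HH^*(N,\mathbb Q)$ the self-intersection formula gives
\[ \pi_*\iota^*(\iota_*\pi^*c)=\pm m\,c. \]
By \cite{MN}, the class in parentheses is a polynomial in Chern classes of the universal bundles on $\widehat N$. These bundles restrict to $\pi^*\cV_j\otimes\mathcal O(1)$ on $P$. So $c$ is a polynomial in the Chern classes of the $\cV_j$. Degrees $0$ and $2$, together with the normalization, give the claim.
\end{proof}

\section{The construction}
We first pass to the fundamental domain. We then show that the zero section $M\subset\cotan M$ lies in every exceptional divisor of $N$, and express this in terms of modules.

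\subsection{Passing to the fundamental domain}\label{sec:model}
Start with a presentation of $M$ as in Lemma \ref{lem:ample}, with $\Theta$ generic, and let $N$ be the Nakajima quiver variety for the same data. The modules $(x,y)$ for which $x$ is stable form the open subset $\cotan M\subset N$. Put $\partial N=N\setminus\cotan M$, and let $h$ be the number of its divisorial components. Since $\mathrm b_1(M)=0$ and the universal bundles extend to $N$, the Gysin sequence gives
\[ \mathrm b_2(N)=\rho+h. \]

The vector $\bd$ is an imaginary root, so a sequence of reflections takes it to a vector $\bd'$ in the fundamental domain \cite{Kac}. By \eqref{eq:reflection} the variety $N$ is unchanged. Lemma \ref{lem:kirwan} for $\bd'$ gives
\[ \rho+h=\mathrm b_2(N)\leq|\operatorname{supp}\bd'|-1\leq|Q_0|-1=\rho. \]
Hence $h=0$ and $\bd'$ is sincere. This proves Theorem \ref{thm:A}, except for bigness.

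\emph{From now on $\bd$ denotes $\bd'$, and $\Theta$, $\cV_i$ and $N_0$ refer to this new presentation of $N$.} The subvariety $M\subset N$ now consists of nilpotent $\Pi$-modules, which need not be representations of any orientation of $Q$. The equalities above also show:
\begin{equation}\label{eq:independent}
\text{if $\chi\neq0$ and $\textstyle\sum\chi_id_i=0$, then $\textstyle\sum\chi_i\mathrm c_1(\cV_i)$ is nonzero on $M$.}
\end{equation}

Define the \emph{excess} of a vertex as
\[ \kappa_i=-(\bd,\bi)=\sum_{j\sim i}d_j-2d_i\geq0. \]
Then
\begin{equation}\label{eq:excess}
\sum_{i\in Q_0}d_i\kappa_i=2n-2.
\end{equation}
Call $i$ \emph{balanced} if $\kappa_i=0$. The other vertices form a set $Q_0^+$, which is nonempty as $n\geq2$.

Let $\Gamma$ be a connected component of the full subgraph on the balanced vertices. Its Cartan matrix sends the positive vector $\bd|_\Gamma$ to a nonzero vector with nonnegative entries. So $\Gamma$ is a Dynkin diagram. Its Weyl group fixes $\bd$, so after further reflections we may assume that
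\begin{equation}\label{eq:dominant}
\Theta(\bi)>0\quad\text{for every balanced vertex $i$.}
\end{equation}

\begin{lemma}\label{lem:bridge}
No bridge joins two thin vertices.
\end{lemma}

\begin{proof}
Let $a$ be a bridge between thin vertices $i$ and $j$. Summing the traces of the preprojective relations on one side of $a$ gives $x_ay_a=0$. A stable module is indecomposable, so $x_a$ and $y_a$ never vanish together. As $N$ is connected, one of them vanishes nowhere. Then $\cV_i\cong\cV_j$, contradicting \eqref{eq:independent}.
\end{proof}

\subsection{The morphism to the semisimple moduli space}
Call a balanced vertex \emph{pendant} if it lies on only one edge, and this edge leads to $Q_0^+$.

\begin{proposition}\label{prop:affinization}
The morphism $N\to N_0$ is generically finite. If $i$ is balanced and not pendant, then the modules having $S_i$ as a summand form a subset of $N_0$ of dimension at most $2n-2$.
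\end{proposition}

\begin{proof}
We determine the canonical decomposition. Each tail is a connected component of the full subgraph on the non-thin vertices, so the tails are disjoint. Let $J$ be the connected quiver which remains after deleting them, and write
\begin{equation}\label{eq:canonical}
\bd=\bd_J+\sum_l m_l\delta_l,
\end{equation}
where $\delta_l\in\Sigma$ is the null root of the $l$th tail.

We claim that $\bd_J\in\Sigma$. If $J$ is a single vertex, then it is thin and this is clear. Otherwise, by Lemma \ref{lem:bridge}, the neighbors in $J$ of a thin vertex have total dimension at least two. The other vertices of $J$ have lost no neighbors. So $\bd_J$ lies in the fundamental domain. It is indivisible, since it equals $\bd$ or has a thin vertex. A bridge or a tail of $J$ would be one of $Q$. The claim follows from Theorem \ref{thm:CB}(3).

View \eqref{eq:canonical} as a decomposition with $1+\sum m_l$ terms. We have $p(\bd_J+\sum k_l\delta_l)=p(\bd_J)+\sum k_l$ and $p(\sum k_l\delta_l)=1$. So no sum of two or more terms lies in $\Sigma$, and the decomposition is the canonical one. The values of $p$ on its terms add up to $n$. For any other decomposition into elements of $\Sigma$, they add up to at most $n-1$.

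By Theorem \ref{thm:CB}(1), the preimage in $N$ of a stratum has dimension at most $n+\sum p(\beta_a)$. So a general point of $N$ lies over a stratum with $\sum p(\beta_a)=n$, where the fibers are finite.

Finally, $\bi$ occurs in \eqref{eq:canonical} only if $J=\{i\}$. If $i$ is balanced this forces $\sum m_l=2$. There is then a single tail, whose extending vertex has excess one, so $i$ is pendant. Hence, for $i$ balanced and not pendant, the strata involving $S_i$ have $\sum p(\beta_a)\leq n-1$.
\end{proof}

Since $\partial N$ has codimension at least two, we have $\bigoplus_m\HH^0(M,\operatorname{Sym}^m\mathrm T_M)=\mathcal O(N)$. By Proposition \ref{prop:affinization} this finitely generated algebra has dimension $2n$. So $\mathrm T_M$ is big, and the proof of Theorem \ref{thm:A} is complete.

\subsection{Exceptional divisors}
Let $\Gm$ act on $N$ by scaling the maps $y_a$ of the \emph{original} presentation. This extends the scaling of the fibers of $\pi\colon\cotan M\to M$, and $\omega$ has weight one. As $Q$ is acyclic, the action contracts the original affine quotient to a point. So every point of $N$ has a limit as $z\in\Gm$ tends to $0$. The attracting set of $M$ is $\cotan M$. Hence $\partial N$ is the union of the attracting sets of the other fixed components.

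These attracting sets are smooth and coisotropic. Indeed, let $A=\bigoplus A_k$ be the coordinate ring of an invariant affine neighborhood of a fixed point. The attracting locus is cut out by the ideal generated by $A_{<0}$. This ideal is closed under the Poisson bracket, because $\{A_k,A_l\}\subset A_{k+l-1}$.

\begin{lemma}\label{lem:uniruled}
A $\Gm$-invariant prime divisor $D\subset N$ which is covered by complete rational curves contains $M$.
\end{lemma}

\begin{proof}
Suppose not. The set $D\cap\cotan M$ is nonempty, closed in $\cotan M$, and invariant under scaling. So it is contained in $\pi^{-1}(D\cap M)$, and therefore equals $\pi^{-1}(Z)$ for a prime divisor $Z\subset M$. At its smooth points, the kernel of $\omega|_D$ is thus tangent to the fibers of $\pi$.

Choose a dominant morphism $\varphi\colon B\times\mathbb P^1\to D$, with $B$ smooth of dimension $2n-2$. Since $\mathbb P^1$ has no nonzero $1$-forms, $\varphi^*\omega$ is the pullback of a $2$-form $\eta$ on $B$. The form $\omega|_D$ has rank $2n-2$. So $\eta$ is generically nondegenerate, and a general curve of the family is tangent to the kernel of $\omega|_D$. Such a curve cannot lie in $\cotan M$, because it would be a complete curve in a fiber of $\pi$.

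Hence $\varphi^{-1}(\partial N)$ has a component $B'$ which is generically finite and dominant over $B$. The form $\varphi^*\omega$ is generically nondegenerate on $B'$. So $\varphi(B')$ has dimension $2n-2$, and $\omega$ is generically nondegenerate on it. But $\dim\partial N\leq2n-2$, so $\varphi(B')$ shares a dense open subset with an attracting set of codimension two. That set is coisotropic, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:top}
Let $i$ be balanced and not pendant. Every $V\in M$ satisfies $\Hom(S_i,V)=0$ and $\Hom(V,S_i)\neq0$.
\end{proposition}

\begin{proof}
The first statement holds on all of $N$, by \eqref{eq:dominant}. So the cokernel $\cV_i'$ of $\cV_i\to\bigoplus_{j\sim i}\cV_j$ is a vector bundle, of rank $d_i$. The locus $D_i\subset N$ where $\Hom(V,S_i)\neq0$ is the zero locus of the determinant of the induced map $\cV_i'\to\cV_i$. This is a section of a line bundle with first Chern class $2\mathrm c_1(\cV_i)-\sum_{j\sim i}\mathrm c_1(\cV_j)$, so $D_i\neq\emptyset$ by \eqref{eq:independent}.

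By Proposition \ref{prop:affinization}, the projective morphism $N\to\operatorname{Spec}\mathcal O(N)$ is birational, and the components of $D_i$ are exceptional divisors. The morphism is $\Gm$-equivariant, so they are invariant. As $K_N$ is trivial, they are covered by complete rational curves \cite{Kaw}. Now apply Lemma \ref{lem:uniruled}.
\end{proof}

\section{Counting vertices}
Equation \eqref{eq:excess} bounds the size of $Q_0^+$, but says nothing about the number of balanced vertices. We bound that number using Proposition \ref{prop:top} and crystals.

\subsection{A constraint from crystals}
Fix a component $\Gamma$ of the balanced subgraph, with $k$ vertices. Let $\alpha_j$ be its simple roots, $\varpi_j$ its fundamental weights, and $W$ its Weyl group. Put
\[ \lambda=\sum_{j\in\Gamma}d_j\alpha_j=\sum_{j\in\Gamma}w_j\varpi_j,
\qquad\text{where}\qquad
w_j=\sum_{s\sim j,\ s\in Q_0^+}d_s. \]
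Call $j$ \emph{attached} if $w_j>0$. A path in $\Gamma$ with $l$ vertices is a subdiagram of type $\mathrm A_l$. We identify its root lattice with the vectors in $\mathbb Z^{l+1}$ of sum zero.

\begin{lemma}\label{lem:crystal}
Let $k\geq2$. For every path in $\Gamma$ with $l$ vertices, the convex hull of $W\lambda$ contains a vector $q=(q_1\geq\dots\geq q_{l+1})$ in the root lattice of the path, whose positive entries add up to at least $l$.
\end{lemma}

\begin{proof}
The variety of nilpotent $\Pi$-modules of dimension vector $\bd$ has pure dimension $\dim\Rep(Q,\bd)$ \cite{Lu}. The modules which belong to $M$ form an irreducible subset of dimension $n+\sum d_i^2-1=\dim\Rep(Q,\bd)$. So they are dense in an irreducible component $b$.

By Kashiwara and Saito \cite{KS}, such components form the crystal $B(\infty)$ of the Kac--Moody algebra of $Q$. The weight of $b$ is $-\bd$. The numbers $\varepsilon_i(b)$ and $\varepsilon_i^*(b)$ are the general dimensions of $\Hom(V,S_i)$ and $\Hom(S_i,V)$. Thus $\varepsilon_i(b)\geq1$ and $\varepsilon^*_i(b)=0$ for $i\in\Gamma$, by Proposition \ref{prop:top}.

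The highest weight crystal $B(\Lambda)$ embeds in $B(\infty)$, compatibly with the raising operators, as the subset where $\varepsilon_i^*\leq\Lambda(\alpha_i^\vee)$ for all $i$ \cite[\S8]{Kas}. So $b\in B(\Lambda)$ for a dominant weight $\Lambda$ which vanishes on the coroots of $\Gamma$. Restrict this crystal to $\Gamma$. Then $b$ has weight zero, since $\Gamma$ is balanced. It lies in the crystal of an irreducible representation, of highest weight $\lambda'$ say. Raising operators decrease the dimension vector, so $\lambda-\lambda'$ is a sum of simple roots. All weights of this representation therefore lie in the convex hull of $W\lambda$.

Restrict further to the path, and let $q$ be the weight of the highest element in the component of $b$. Then $b$ is a semistandard tableau in which each of $1,\dots,l+1$ occurs the same number $c$ of times, and its shape is $(q_1+c,\dots,q_{l+1}+c)$. The sum of the positive $q_a$ is the number of boxes to the right of column $c$. Let $u_j$ be the number of entries $j+1$ in these boxes. It suffices to show that $\varepsilon_j(b)\leq u_j$ for $j=1,\dots,l$.

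By the signature rule, $\varepsilon_j(b)$ is the maximum, over $m\geq0$, of the number of entries $j+1$ minus the number of entries $j$ to the right of column $m$. For $m\geq c$ this difference is at most $u_j$. For $m<c$ it equals the number of entries $j$ minus the number of entries $j+1$ in the first $m$ columns. That is at most the number of columns among the first $c$ which contain no $j+1$, which is $u_j$.
\end{proof}

\subsection{The Dynkin components}
Call $\Gamma$ a \emph{link} if it is a single thin vertex which lies on two edges. Both edges then lead to thin vertices of $Q_0^+$.

\begin{proposition}\label{prop:dynkin}
If $\Gamma$ is not a link, then
\begin{equation}\label{eq:dynkin}
k-2\leq\sum(d_j-2),
\end{equation}
where the sum runs over the edges from $\Gamma$ to $Q_0^+$, and $j$ is the endpoint in $\Gamma$. For a link, \eqref{eq:dynkin} fails by one.
\end{proposition}

\begin{proof}
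The last statement is clear. If $\Gamma$ has type $\mathrm A_k$, then
\begin{equation}\label{eq:typeA}
k\leq\max_{j\in\Gamma}d_j.
\end{equation}
This is trivial for $k=1$. For $k\geq2$, apply Lemma \ref{lem:crystal} to all of $\Gamma$. The coefficients of $q$ in the simple roots are its partial sums, and they are bounded by the coefficients $d_j$ of $\lambda$.

Suppose that an attached vertex is thin. The neighbors of a thin balanced vertex have total dimension two, so by induction $\Gamma$ is a path of thin vertices. Then $k=1$ by \eqref{eq:typeA}. Either $\Gamma$ is a link, or it lies on a single edge and \eqref{eq:dynkin} holds.

We may now assume that all terms of the sum are nonnegative. It suffices to prove \eqref{eq:dynkin} with one term for each attached vertex. In particular we are done if some attached vertex has $d_j\geq k$. So assume that $d_j\leq k-1$ for all attached $j$.

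\emph{Type $\mathrm A_k$.} The first vertex along the path at which $d_j$ is maximal is attached. By \eqref{eq:typeA} this case does not occur.

\emph{Type $\mathrm D_k$, $k\geq4$.} Take $\alpha_j=e_j-e_{j+1}$ for $j<k$ and $\alpha_k=e_{k-1}+e_k$. Up to a diagram symmetry, $\lambda=(a_1,\dots,a_k)$ with integers $a_1\geq\dots\geq a_k\geq0$. With $A=\sum a_j$ we have
\[ d_j=a_1+\dots+a_j\quad(j\leq k-2),\qquad d_{k-1}=A/2-a_k,\qquad d_k=A/2. \]
The sum of the absolute values of the coordinates is convex and $W$-invariant. So Lemma \ref{lem:crystal} for the path $1,\dots,k-1$ gives $A\geq2k-2$. It follows that $a_1+a_2\geq4$, since otherwise $A\leq k+1$.

If $a_{k-1}=0$, then the last $j$ with $a_j>0$ is attached and has $d_j=A\geq k$. So $a_{k-1}>0$ and vertex $k$ is attached. Hence $d_k=k-1$ and $A=2k-2$. As $k$ does not divide $A$, there is a $j<k$ with $a_j>a_{j+1}$, and this $j$ is attached. It remains to see that $d_j\geq3$. For $j\leq k-2$ this follows from $a_1+a_2\geq4$, using $a_1>a_2$ if $j=1$. For $j=k-1$, the equality $A=2k-2$ forces $a_k=0$, so $d_j=k-1$.

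\emph{Type $\mathrm E_k$.} Apply Lemma \ref{lem:crystal} to a path with $k-1$ vertices. We get $q\in\mathbb Z^k$ with $\sum|q_a|\geq2k-2$. Since $x^2\geq3|x|-2$ for integers $x$,
\begin{equation}\label{eq:norm}
\sum_jw_jd_j=(\lambda,\lambda)\geq(q,q)\geq4k-6.
\end{equation}
We have $d_j=\sum_iw_i(\varpi_i,\varpi_j)$. For $k=6,7,8$ respectively, the diagonal entries of the inverse Cartan matrix are at least $\frac43,\frac32,2$, and its other entries are at least $\frac23,1,2$.

Suppose that at least two vertices are attached. These estimates and $d_j\leq k-1$ give $w_j\leq\min\{3,d_j-2\}$ for all attached $j$. The only exception is the sum of the two minuscule weights of $\mathrm E_6$, which violates \eqref{eq:norm}. Hence $w_jd_j\leq5(d_j-2)$. Then $5\sum(d_j-2)\geq4k-6>5(k-3)$, which gives \eqref{eq:dynkin}.

Suppose that $\lambda=w\varpi_j$. Then $(\lambda,\lambda)=d_j^2/(\varpi_j,\varpi_j)$, so $(\varpi_j,\varpi_j)\leq(k-1)^2/(4k-6)<2$, and $\varpi_j$ is minuscule. As $d_j\leq k-1$ is an integer, $(k,w)$ is one of $(6,3)$, $(7,2)$ and $(7,4)$. The first two violate \eqref{eq:norm}.

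In the last case $|(q,\alpha)|\leq4$ for every root $\alpha$, so $q_1-q_7\leq4$. Using the simple root outside the path and its images under $\mathfrak S_7$, any three entries of $q$ have a sum of absolute value at most $4$. So the partial sums $v_a=q_1+\dots+q_a$ satisfy $v_3,v_4\leq4$, while $\max v_a\geq6$. After possibly negating and reversing $q$, we have $v_1\geq6$ or $v_2\geq6$. In the second case $q_1\geq3$ and $q_3\leq-2$. Both cases contradict $q_1-q_7\leq4$.
\end{proof}

\subsection{Bounding the Picard rank}
Let $g=|Q_1|-|Q_0|+1$ be the first Betti number of $Q$, and let $t$ be the number of links.

\begin{proposition}\label{prop:main}
We have $\rho\leq4n-3+t-2g$.
\end{proposition}

\begin{proof}
For $s\in Q_0^+$ we have $(2d_s-1)(\kappa_s-1)\geq0$, so
\begin{equation}\label{eq:local}
\sum_{j\sim s}d_j=2d_s+\kappa_s\leq1+2d_s\kappa_s.
\end{equation}
Let $c$ be the number of components $\Gamma$. Let $e_1$ be the number of edges from these components to $Q_0^+$, and let $\sigma$ be the sum of the dimensions at their balanced endpoints. Let $e_2$ be the number of edges within $Q_0^+$. Summing \eqref{eq:local} and using \eqref{eq:excess} gives
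\[ \sigma+2e_2\leq|Q_0^+|+4n-4. \]
By Proposition \ref{prop:dynkin} there are at most $2c+\sigma-2e_1+t$ balanced vertices. Therefore
\[ \rho+1=|Q_0|\leq4n-4+t+2\bigl(|Q_0^+|+c-e_1-e_2\bigr). \]
Contracting the trees $\Gamma$ shows that the term in parentheses is $1-g$.
\end{proof}

\begin{lemma}\label{lem:links}
If $t\geq1$, then $t-2g\leq n-3$.
\end{lemma}

\begin{proof}
Let $Q^\circ$ be the union of all cycles of edges in $Q$. By Lemma \ref{lem:bridge} it contains every edge between thin vertices, so it is nonempty. All its vertices have degree at least two, and
\begin{equation}\label{eq:degrees}
\sum_{i\in Q^\circ}(\deg_{Q^\circ}(i)-2)\leq2g-2,
\end{equation}
with equality if and only if $Q^\circ$ is connected.

For a thin vertex $s\in Q_0^+$, let $l_s$ be the number of edges from $s$ to thin vertices. Then $2t\leq\sum l_s$, so
\[ t-2g\leq-2+\sum_s\Bigl(\frac{l_s}2-\max\{l_s-2,0\}\Bigr). \]
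The summand is at most $\frac12$ unless $l_s=2$, when it is $1$. If $l_s=2$, then $\kappa_s>0$ forces a further neighbor which is not thin, so $\kappa_s\geq2$. Thus every summand is at most $\kappa_s/2$. By \eqref{eq:excess} the sum is at most $n-1$.
\end{proof}

Together, these two results give
\begin{equation}\label{eq:bound}
\rho\leq\max\{4n-3,\,5n-6\}.
\end{equation}
With Lemma \ref{lem:ample}, this proves the two bounds in Theorem \ref{thm:B}. The statements about equality are proved in Section \ref{sec:extremal}.

\section{Fano quiver moduli}
Theorem \ref{thm:C} follows from Proposition \ref{prop:main} and the next result. Its proof adapts the counting argument of Casagrande for toric Fano varieties \cite{Ca} to a torus of smaller dimension.

\begin{proposition}
If $M$ is Fano, then $t\leq2g$.
\end{proposition}

\begin{proof}
The torus $\Gm^{Q_1}$ acts on $N$ by $(x_a,y_a)\mapsto(z_ax_a,z_a^{-1}y_a)$. It preserves $M$, which is an irreducible component of the nilpotent locus by the dimension count in Lemma \ref{lem:crystal}. Let $T$ be its image in the automorphism group of $M$. Base changes act trivially, so $\dim T\leq g$.

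\emph{The subgroup attached to a link.} Let $i$ be a link, with edges $a,a'$ leading to the thin vertices $s,s'$. By Proposition \ref{prop:top}, both maps into $\cV_i$ vanish on $M$, and the two maps $\cV_i\to\cV_s$ and $\cV_i\to\cV_{s'}$ have no common zero. Their zero loci $Z_i,Z_i'\subset M$ are nonempty by \eqref{eq:independent}. So they are disjoint divisors.

Scaling the edge $a$ fixes $Z_i$ pointwise. It also fixes $Z_i'$ pointwise, since there it is undone by a base change at $i$. Its weight on $\cV_s\otimes\cV_i^\vee$ is $0$ along $Z_i$ and $\pm1$ along $Z_i'$, so it acts nontrivially on $M$. Let $T_i\subset T$ be its image, a one-dimensional torus.

The fixed divisors $Z_i$ and $Z_i'$ must be the source and the sink of $T_i$. In particular they are irreducible, and $T_i$ determines them. By \eqref{eq:independent}, the divisors coming from different links have non-proportional classes. Hence the $T_i$ are pairwise distinct.

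Identify $T_i$ with $\Gm$. It acts faithfully, so its weights on the normal bundles of the two divisors are $1$ and $-1$. These are also its weights on $-K_M$ along them. Since $-K_M$ is ample, its weight at any other fixed point lies strictly in between, and so is $0$.

\emph{The count.} Fix a point $m\in M^T$, and split its tangent space into weight lines. The action of $T$ on this tangent space is faithful. We divide the links into two sets, and show that in each set the cocharacters of the $T_i$ are linearly independent. This gives $t\leq2\dim T$.

The first set consists of the links with $m\in Z_i\cup Z_i'$. For these, $T_i$ acts nontrivially on exactly one weight line. By faithfulness, different $T_i$ act on different lines. So they are independent.

Now let $i$ be a link with $m\notin Z_i\cup Z_i'$. Choose a tangent weight $\chi$ at $m$ which is nontrivial on $T_i$. We claim that $\chi$ is trivial on $T_j$ for every other link $j$ with $m\notin Z_j\cup Z_j'$. This claim gives the independence of the second set.

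Let $M'$ be the component through $m$ of the fixed locus of $(\ker\chi)^\circ$. The torus $T$ acts nontrivially on $M'$ through a quotient of dimension one. So there is a one-dimensional orbit in $M'$ which joins $m$ to another fixed point $m'$. Some tangent weight of $M'$ at $m'$ is a nonzero rational multiple of $\chi$.

Suppose that $\chi$ is nontrivial on both $T_i$ and $T_j$. Both have weight $0$ on $-K_M$ at $m$, so by ampleness both have nonzero weight at $m'$. Thus $m'$ lies on $Z_i\cup Z_i'$ and on $Z_j\cup Z_j'$. But $T_i$ and $T_j$ act nontrivially on the same weight line at $m'$. This contradicts the argument for the first set, applied at $m'$.
\end{proof}

\section{Extremal examples}\label{sec:extremal}
We finish the proof of Theorem \ref{thm:B}.

\subsection{A weak Fano series}
The quivers which follow are among those used in the toric classification of \cite{DJ}. Take a $3$-edge-connected trivalent graph with $2n-2$ vertices, for instance the tetrahedron for $n=3$ and a prism for $n\geq4$. Put a sink in the middle of each edge. This gives an acyclic quiver with $5n-5$ vertices and $6n-6$ arrows. Take $\bd=(1,\dots,1)$, so that $p(\bd)=n$. Let $\Theta$ be a small generic perturbation of the canonical stability $\Theta_{\mathrm{can}}=\langle\bd,-\rangle-\langle-,\bd\rangle$.

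For a proper nonempty set $I$ of vertices, let $o_I$ be the number of arrows leaving $I$, and let $i_I$ be the number entering it. The representations with a subrepresentation supported exactly on $I$ form a subspace of codimension $o_I$, and $\Theta_{\mathrm{can}}(I)=o_I-i_I$. So $\Theta(I)>0$ implies $o_I\geq i_I$. We have $o_I+i_I\geq3$, unless $I$ or its complement is a single sink, in which case $\{o_I,i_I\}=\{0,2\}$. Hence $\Theta(I)>0$ implies $o_I\geq2$.

Thus $\bd$ is amply stable, and the moduli space is a smooth toric variety with $\rho=5n-6$. Its anticanonical class corresponds to $\Theta_{\mathrm{can}}$ \cite{FRS}, so it is a limit of ample classes. It is big because the variety is toric. So the variety is weak Fano.

\subsection{The case of equality}
\begin{proposition}
If $n\geq4$ and $\rho=5n-6$, then $M$ is a moduli space of thin representations of a quiver obtained by subdividing every edge of a trivalent graph once.
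\end{proposition}

\begin{proof}
We return to the presentation of Section \ref{sec:model}. As $5n-6>4n-3$ we have $t\geq1$, and all the estimates in the proofs of Proposition \ref{prop:main} and Lemma \ref{lem:links} are equalities. Therefore:
\begin{itemize}
\item every $s\in Q_0^+$ is thin, with $\kappa_s=1$ and $l_s\in\{1,3\}$, and all its thin neighbors are links;
\item $Q^\circ$ is connected, and its balanced vertices have degree two in it;
\item \eqref{eq:dynkin} is an equality for every $\Gamma$ which is not a link.
\end{itemize}

Suppose that some $\Gamma$ is not a link. Every edge from $\Gamma$ to $Q_0^+$ joins a vertex with $d_j=2$ to a vertex $s$ with $l_s=1$. Such an $s$ has degree two and its other edge lies on a cycle, so both its edges are in $Q^\circ$. Equality in \eqref{eq:dynkin} gives $k=2$, so $\bd|_\Gamma$ is $(2,1)$ or $(2,2)$. In the first case, a vertex of $\Gamma$ has degree three in $Q^\circ$. In the second case, each vertex of $\Gamma$ has two edges to $Q_0^+$. The edge of $\Gamma$ is then a bridge, and $Q^\circ$ is disconnected. Both are impossible.

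So $\bd$ is thin and $Q$ is a subdivided trivalent graph. On thin nilpotent modules we have $x_ay_a=0$ for each edge $a$. As $M$ is irreducible, one of the two maps vanishes on all of $M$, and the other one defines an orientation of $a$. Then $M$ is a closed subvariety of the thin moduli space for this orientation. That space is an irreducible toric variety of dimension $n$, so it equals $M$.
\end{proof}

\subsection{del Pezzo surfaces}
For $n=2$ the bound \eqref{eq:bound} reads $\rho\leq5$. It is attained by the quintic del Pezzo surface, which is the first member of the $\widetilde{\mathrm D}_4$-series of \cite{BRseries}. So the hypothesis $n\geq3$ in Theorem \ref{thm:B} is necessary, and Theorem \ref{thm:C} is sharp for surfaces.

\end{document}
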